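\documentclass{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\SU}[1]{\mathsf{SU}(#1)}
\newcommand{\SO}[1]{\mathsf{SO}(#1)}
\newcommand{\SP}[1]{\mathsf{Sp}(#1)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nsf}{nsf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Sharp bounds for actions with boundary]{Sharp dimension bounds for actions on positively curved manifolds with boundary in the orbit space}
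\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S15, 53C21}

\begin{document}

\begin{abstract}
Let a compact connected Lie group $G$ act isometrically on a complete positively curved $n$-manifold, with principal orbits of dimension $\delta$ and with boundary in the orbit space. We show that if $n>2\delta+2\rk G_{ss}$, then some normal subgroup has a fixed point component which projects into every face of the boundary. For simply connected manifolds it is enough that $n>2\delta$. Both bounds are sharp. They improve a theorem of Gorodski, Kollross and Wilking, and orientability is no longer assumed. For each classical simple group we also find the exact dimension from which boundary forces a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General observations}
Let a compact Lie group $G$ act by isometries on a complete manifold $M$ of positive sectional curvature, and put $X=M/G$. A \emph{face} of $X$ is the closure of a connected orbit type stratum of codimension one, and $\partial X$ is the union of the faces. Boundary occurs for fixed point homogeneous actions~\cite{GS}, for non-transitive effective actions with non-trivial principal isotropy group~\cite[Lemma~3.1]{Wi}, and for representations with a non-trivial reduction~\cite{GL}.

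Gorodski, Kollross and Wilking~\cite{GKW} found that in large dimensions boundary forces a normal subgroup of $G$ to have fixed points. They count how many conjugates of an involution generate that subgroup, and then apply Frankel's theorem. A similar count bounds the dimension of representations with non-trivial generic stabilizer~\cite{GG,BGG}. We know of no later improvement of the estimates in~\cite{GKW}. Here we obtain sharp ones by a different method.

\subsection{The case of simple groups}
The following is proved in~\cite[Theorem~1.1]{GKW} with the constants $\mathcal L_G$ of Table~1 in place of $\lambda_G$.

\begin{thm}\label{simple}
Let a compact connected simple Lie group $G$ act effectively and isometrically on a connected complete orientable $n$-manifold $M$ of positive sectional curvature, with $\partial X\neq\varnothing$. If $n\geq\lambda_G$, then $M^G\neq\varnothing$ and $\dim M^G\geq n-\lambda_G$. For every classical Lie algebra the constant $\lambda_G$ is the smallest possible.
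\end{thm}

\begin{table}[ht]
\[\begin{array}{|c|c|c|c|}\hline
G\text{ (locally)}&\mathcal L_G&\lambda_G&\text{Example without fixed points}\\\hline
\SU2&18&7&\C P^3\\
\SU m,\ m\geq3&2m^2+2m&2m^2-1&\C P^{m^2-1}\\
\SO m,\ m=5,\ m\geq7&m^2+3m&m^2-m&S^{m^2-m-1}\\
\SP3,\ \SP4,\ \SP5&48,\ 72,\ 102&36,\ 64,\ 100&S^{35},\ S^{63},\ S^{99}\\
\SP m,\ m\geq6&4m^2&4m^2&S^{4m^2-1}\\\hline
\mathsf G_2&36&23&S^{20}\\
\mathsf F_4&96&93&S^{51}\\
\mathsf E_6&132&131&S^{77}\\
\mathsf E_7&222&218&S^{132}\\
\mathsf E_8&396&387&S^{247}\\\hline
\end{array}\]
\begin{center}\sc Table 1: Old and new constants.\end{center}
\end{table}

So each constant of~\cite{GKW} is either lowered or shown to be optimal. For the exceptional groups the gain is modest, and we do not determine the optimal values.

For representations of groups that need not be simple, our method gives:

\begin{cor}\label{irred}
Let $V$ be an irreducible representation of a compact connected Lie group $G$ with $\partial(V/G)\neq\varnothing$. Then $\dim V/G\leq\frac12\dim V$. In particular $\dim V\leq2\dim G$.
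\end{cor}

\subsection{Dimension estimate}
Write $G_{ss}$ for the semisimple part of $G$ and $\nsf G_{ss}$ for its number of simple factors. The main result of~\cite{GKW}, Theorem~1.6 there, assumes that $M$ is orientable and
\[ n>2\dim G+8\rk G_{ss}+4\nsf G_{ss}. \]
Since orbits have dimension at most $\dim G$, it is contained in case~(A) of our main theorem.

\begin{thm}\label{main}
Let a compact connected Lie group $G$ act effectively and isometrically on a connected complete $n$-manifold $M$ of positive sectional curvature, with principal orbits of dimension $\delta$ and $\partial X\neq\varnothing$. Assume that
\begin{enumerate}
\item[(A)] $n>2\delta+2\rk G_{ss}$, \quad or
\item[(B)] $M$ is simply connected and $n>2\delta$, that is, $\dim X>n/2$.
\end{enumerate}
Then there are a closed normal subgroup $N\neq\{1\}$ of $G$ and a $G$-invariant component $B$ of $M^N$ with the following properties.
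\begin{enumerate}
\item[(a)] $G/N$ acts on $B$ with trivial principal isotropy group, and $\dim B>2\dim G/N$.
\item[(b)] In case~{\rm(A)}, $B/G$ has empty boundary. In case~{\rm(B)}, $\codim B\leq2(\delta-\dim G/N)$, and $B/G$ has empty boundary if $B$ is orientable.
\item[(c)] $B/G$ lies in every face of $X$.
\item[(d)] $N$ contains the isotropy groups of all codimension one strata of $X$, and its slice representation at a generic point of $B$ has boundary in the orbit space. If $M$ is orientable, then $\dim N>0$. If $M$ is simply connected, the statement on the slice representation also holds for $N^0$.
\end{enumerate}
Neither {\rm(A)} nor {\rm(B)} can be relaxed to a non-strict inequality.
\end{thm}

The inequality in (B) does not involve the structure of the group at all. We leave open whether, in that case, $B$ can always be chosen with $\partial(B/G)=\varnothing$.

\subsection{Outline of the proof}
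Let $K$ be the isotropy group of a codimension one stratum. Among the points of the corresponding component of $M^K$, we choose one at which the normal closure $L$ of $K$ in the isotropy group is largest. If $L$ is not normal in $G$, then $\Lg/\Ll$ has a non-trivial irreducible summand $U$, and the action fields in $U$ have no zeros on the fixed point component of $L$. A second variation argument then bounds the dimension of that component by the multiplicity of $U$ in the slice (Lemma~\ref{key}). Linear algebra bounds this multiplicity, and induction bounds the rest of the slice.

The result is Theorem~\ref{fix}, whose proof uses no classification. We pass from there to Theorem~\ref{main} along the lines of~\cite{GKW}, by shrinking the fixed point component repeatedly and then applying Petrunin's version of Frankel's theorem.

One point needs extra care. The induction in the arXiv version of~\cite{GKW} treats fixed point components of connected groups in orientable manifolds as orientable. This is true for tori, but $\SO3$ acts on $\R P^5$ with fixed point set $\R P^2$. We therefore have to allow non-orientable manifolds and disconnected subgroups. The rank term in (A) comes from these, and Example~(iii) below shows that it cannot be avoided.

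\subsection{Examples}\label{examples}
Let $\F\in\{\R,\C,\HH\}$ and $2\leq j\leq m$, and let the isometry group of $\F^m$ act from the left on the unit sphere of $\F^{m\times j}$. The map $A\mapsto A^*A$ identifies the orbit space with the set of positive semidefinite Hermitian $j\times j$ matrices of trace one. The matrices of rank $j-1$ form a stratum of codimension one. Hence the following actions have boundary.

\begin{enumerate}
\item[(i)] $\SU m/\Z_m$ on $P(\C^{m\times m})=\C P^{m^2-1}$. Here $n=2\delta$, the only non-trivial normal subgroup is $G$, and $M^G=\varnothing$. So (B) is sharp.
\item[(ii)] $\SO m$ on $P(\R^{m\times m})=\R P^{m^2-1}$, with $m\geq3$ odd. Here $n=2\delta+2\rk G$, and again no non-trivial normal subgroup has a fixed point. So (A) is sharp.
\item[(iii)] $\SO3\times\SO m$ on the orientable manifold $P(\R^3\oplus\R^{m\times m})$, with $m\geq3$ odd. The faces are $\{v=0\}$ and $\{\det A=0\}$, and no non-trivial normal subgroup has a fixed point component lying in both. Here $n=2\delta+2\rk G-3$. So the coefficient of the rank in (A) is optimal even among orientable manifolds.
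\item[(iv)] $\SO m$ on the unit sphere of $\R^{m\times(m-1)}$, and $\SP m$ on the unit sphere of $\HH^{m\times m}$. There are no fixed points.
\end{enumerate}
Examples (i) and (iv) prove the optimality statement in Theorem~\ref{simple}. The last five examples in Table~1 are the unit spheres of $3\R^7$ (see~\cite[Table~2]{GKW}) and of the adjoint representations.

\subsection{Structure of the paper}
Section~\ref{prelim} fixes notation. Section~\ref{zeros} contains the curvature argument, and section~\ref{mirrors} derives the fixed point theorem and Corollary~\ref{irred} from it. Theorems~\ref{simple} and~\ref{main} are proved in sections~\ref{pf-simple} and~\ref{pf-main}.

\section{Preliminaries}\label{prelim}

Groups are compact but possibly disconnected, and subgroups are closed. Modules are real and orthogonal, and $\ominus$ denotes an orthogonal complement. We write $V\sim V'$ if two modules are isomorphic up to trivial summands. For an irreducible $L$-module $U$ we put $\F=\mathrm{End}_L(U)$ and $u=\dim_\F U$. If $U$ has multiplicity $k$ in a module $W$, we put
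\[ \mu(U,W)=\dim\Hom_L(U,W)=k\dim\F. \]

Let $G$ act isometrically on a connected manifold $M$. We denote by $\delta(G,M)$ the largest dimension of an orbit, and by $\nu_p$ the slice at $p$, that is, the normal space of the orbit. The isomorphism class of the $L$-module $T_qM$ is constant along each component of $M^L$.

A point $p$ is \emph{regular} if $G_p$ acts trivially on $\nu_p$. Following~\cite{GKW}, it is \emph{important} if it lies over a stratum of codimension one. This means that $G_p$ is transitive on the unit sphere $S^a$ of $\nu_p\ominus\nu_p^{G_p}$. We call $a$ the \emph{type} of $p$ and of its face.

\begin{lem}\label{types}
Let $G$ be connected and let $p$ be important, of type $a$. If $G_p$ is finite, then $M$ is not orientable. If $M$ is simply connected, then $a\geq1$.
\end{lem}

\begin{proof}
If $G_p$ is finite, one of its elements acts on $\nu_p$ as a reflection. It acts on $T_p(Gp)\cong\Lg$ with determinant one, so it reverses the orientation of $T_pM$. Since $G$ is connected, $M$ is not orientable. The second claim is the absence of special exceptional orbits~\cite[Theorem~IV.3.12]{Br}.
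\end{proof}

For groups $K\subset P$, let $P[K]$ be the smallest subgroup of $P$ that contains $K$ and is normalized by $P^0$. It increases with $P$.

\begin{lem}\label{closure}
Let $L=P[K]$.
\begin{enumerate}
\item[(i)] $L$ acts trivially on $\Lp/\Ll$, and $L=L[K]=KL^0$.
\item[(ii)] $K$ acts non-trivially on every non-trivial $L$-module.
\item[(iii)] If $K\subset L'\subsetneq L$, then $L'$ acts non-trivially on $\Ll/\Ll'$. In particular $\dim L'<\dim L$.
\end{enumerate}
\end{lem}

\begin{proof}
A subgroup $Q\subset P$ is normalized by $P^0$ if and only if it acts trivially on $\Lp/\mathfrak q$. In that case $P^0=Q^0\cdot Z_P(Q)^0$. Hence a subgroup of $L$ which contains $K$ and is normalized by $L^0$ is normalized by $P^0$, and so equals $L$. Apply this to $L[K]$, to $KL^0$, to the kernel of a representation, and to $L'$.
\end{proof}

It is enough to prove Theorems~\ref{simple} and~\ref{main} for compact $M$. Indeed, a non-compact $M$ carries a smooth strictly convex exhaustion function~\cite{GW}, which we may average over $G$. Its only critical point is a non-degenerate minimum, so $M$ is equivariantly diffeomorphic to a $G$-module $V$. The statements for $V$ follow from those for the round sphere $V\cup\{\infty\}$ by deleting the fixed point $\infty$. We regard a circle as positively curved.

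\section{Zeros of action fields}\label{zeros}

The next lemma adapts Berger's proof~\cite{Be} that Killing fields have zeros in even dimensions. When $U$ does not occur in the slices, it is a variant of Wilking's isotropy lemma~\cite[Lemma~3.1]{Wi}. What we need is the quantitative statement when $U$ does occur.

\begin{lem}\label{key}
Let $G$ act isometrically on a compact positively curved manifold $M$. Let $L\subset G$ and let $D$ be a component of $M^L$. Let $U$ be an irreducible $L$-module which occurs in $\Lg/\Ll$, but does not occur in $\Lg_q/\Ll$ for any $q\in D$. Then there is a point $q\in D$ with
\[ \dim\nu_q^L\leq\mu(U,\nu_q). \]
\end{lem}

\begin{proof}
Fix $Y_0\in U\setminus\{0\}$ and a Euclidean norm on $\mathcal U=\Hom_L(U,\Lg\ominus\Ll)\neq0$. Write $Y^*$ for the action field of $Y\in\Lg$, and put $J_\phi=\phi(Y_0)^*$ for $\phi\in\mathcal U$.

For $q\in D$ the evaluation map $\Lg\to T_qM$ is $L$-equivariant. So $J_\phi(q)=0$ implies $\phi(U)\subset\Lg_q$, and hence $\phi=0$. Therefore
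\[ \kappa=\min\{|J_\phi(q)|^2: q\in D,\ |\phi|=1\}>0. \]
Let the minimum be attained at $(q,\phi)$. For $v\in\nu_q^L$, the map
\[ A_v:U\to T_qM,\qquad A_v(Y)=\nabla_v\,\phi(Y)^* \]
is $L$-equivariant and depends linearly on $v$. It suffices to show that its $\nu_q$-component is non-zero whenever $v\neq0$.

Suppose instead that $|v|=1$ and $A_v(U)\subset T_q(Gq)$. Evaluation maps $\Lg\ominus\Ll$ onto $T_q(Gq)$, so $-A_v$ lifts to some $\psi\in\mathcal U$. Thus $J_\psi(q)=-\nabla_vJ_\phi$. The geodesic $\gamma(t)=\exp_q(tv)$ stays in $D$. Along it consider $J(t)=J_{\phi+t\psi}(\gamma(t))$. Action fields are Jacobi fields along $\gamma$, so
\[ J'(0)=0,\qquad J''(0)=-R(J_\phi,v)v+2\nabla_vJ_\psi. \]
Both $J_\phi$ and $J_\psi$ are Killing fields, and their bracket is an action field, hence orthogonal to $v$. This gives, at $q$,
\[ \langle\nabla_vJ_\psi,J_\phi\rangle=\langle\nabla_vJ_\phi,J_\psi\rangle=-|J_\psi|^2. \]
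The function $h(t)=|J(t)|^2-\kappa|\phi+t\psi|^2$ is non-negative and vanishes at $0$. On the other hand, $J_\phi(q)$ is non-zero and orthogonal to $v$, so
\[ \tfrac12h''(0)=-\langle R(J_\phi,v)v,J_\phi\rangle-2|J_\psi(q)|^2-\kappa|\psi|^2<0. \]
This is a contradiction.
\end{proof}

\section{Mirrors and fixed points}\label{mirrors}

\subsection{Mirrors}
Let $G$ act isometrically on a connected manifold $M$. A \emph{mirror} is a pair $(K,C)$, with $K\subset G$ and $C$ a component of $M^K$, such that at some point $x\in C$
\[ \Lg_x=\Lk\qquad\text{and}\qquad T_xM\sim\Lg/\Lk\oplus S\quad\text{as $K$-modules}. \]
Here $S$ is either zero or a $K$-module on whose unit sphere $K$ is transitive. The second condition says that $\nu_x\sim S$. If $x$ is regular or important, then both $K=G_x$ and $K=G_x^0$ define mirrors.

A mirror is \emph{full} if $G[K]=G$. By Lemma~\ref{closure}(i), every mirror is a full mirror for the action of $G[K]$, with the same $S$. For a mirror in a $G$-module $V$ we have $C=V^K$, and we just call $K$ a mirror.

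Given a mirror and a group $P$ with $K\subset P\subset G$, put
\[ \rho(P)=2\dim P/K+\dim S+\tau(P),\qquad
\tau(P)=\begin{cases}\rk\Lp+\rk\Lp^K&\text{if }\dim S=1,\\0&\text{otherwise.}\end{cases} \]
Note that $\tau$ increases with $P$. The $P$-orbit of $x$ has dimension $\dim P/K$. If $S\neq0$, there are nearby $P$-orbits of dimension $\dim P/K+\dim S-1$. Hence
\begin{equation}\label{rho}
\rho(P)\leq2\delta(P,M)\qquad\text{if }\dim S\neq1.
\end{equation}

\begin{lem}\label{local}
Let $(K,C)$ be a mirror and $p\in C$. Put $L=G_p[K]$ and $W=\nu_p\ominus\nu_p^L$. Then $T_pM\sim\Lg/\Ll\oplus W$ as $L$-modules, and $K$ is a full mirror for the action of $L$ on $W$, with the same $S$.
\end{lem}

\begin{proof}
The first claim holds because $L$ acts trivially on $\Lg_p/\Ll$. Comparing the $K$-modules $T_pM$ and $T_xM$ then gives $W\sim\Ll/\Lk\oplus S$. It remains to find a vector in $W^K$ whose isotropy algebra in $\Ll$ is $\Lk$.

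For $y\in C$, let $m(y)$ be the least dimension of $(\Lg_y)_v$ for $v\in\nu_y^K$. It is attained on an open dense set of vectors $v$. Since $T_yC=(\Lg/\Lg_y)^K\oplus\nu_y^K$, the map
\[ Z_G(K)^0\times\nu_y^K\to C,\qquad(z,v)\mapsto z\exp_yv \]
is a submersion at $(1,0)$. So $\dim\Lg_{y'}=m(y)$ for all $y'$ in an open dense subset of a neighborhood of $y$ in $C$. It follows that $m$ is locally constant, and $m(p)=m(x)=\dim\Lk$. Choose $v\in\nu_p^K$ with $(\Lg_p)_v=\Lk$ and take its component in $W$.
\end{proof}

\begin{lem}\label{mult}
Let $K$ be a full mirror for an $L$-module $W$. Let $U$ be a non-trivial irreducible $L$-module, of multiplicity $k$ in $W$. Then $k\leq u$, that is, $\mu(U,W)\leq\dim U$. If $k=u$ and $\F=\R$, then $\dim S=1$ and $\dim U^K=\dim U-1$.
\end{lem}

\begin{proof}
Let $x\in W^K$ be as in the definition of a mirror, and let $W_1$ be the span of the orbit $Lx$. An $L$-map $W_1\to U$ is determined by its value at $x$, which lies in $U^K$. So $W_1$ contains at most $\dim_\F U^K$ copies of $U$. By Lemma~\ref{closure}(ii) this number is at most $u-1$.

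The complement $W\ominus W_1$ lies in the slice at $x$, whose non-trivial part $S$ is zero or irreducible under $K$. So the complement contains at most one copy of $U$, and if it contains one, then $S\cong U\ominus U^K$. Both claims follow.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Let $G$ act isometrically on a compact positively curved $n$-manifold $M$ with a full mirror $(K,C)$. Suppose that $G$ has no fixed point in $C$. Then there is a point $p\in C$ for which the pair $(L,W)$ of Lemma~\ref{local} has the following properties. The $L$-module $\Lg/\Ll$ is non-trivial, and each of its non-trivial irreducible summands $U$ satisfies
\begin{equation}\label{basic}
n\leq\dim G/L+\dim W+\mu(U,W),\qquad\mu(U,W)\leq\dim U.
\end{equation}
\end{prop}

\begin{proof}
Choose $p\in C$ so that $L=G_p[K]$ has the largest possible dimension. Since $L\neq G$, Lemma~\ref{closure}(iii) shows that $\Lg/\Ll$ is non-trivial.

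Let $D\subset C$ be the component of $M^L$ through $p$. For $q\in D$ we have $G_q[K]\supset L[K]=L$. Equality holds by the choice of $p$ and Lemma~\ref{closure}(iii). Hence $L$ acts trivially on $\Lg_q/\Ll$. As $T_qM\cong T_pM$, we also get $\nu_q\sim W$. Lemma~\ref{key} now provides a point $q\in D$ with $\dim\nu_q^L\leq\mu(U,W)$. Since
\[ n=\dim G/G_q+\dim W+\dim\nu_q^L, \]
the first inequality follows. The second is Lemma~\ref{mult}.
\end{proof}

\begin{prop}\label{linear}
If $K$ is a full mirror for a $G$-module $V$ with $V^G=0$, then $\dim V\leq\rho(G)$.
\end{prop}

\begin{proof}
We use induction on $\dim G$. If $K=G$, then $V=S$ and the claim is clear.

Otherwise $\dim K<\dim G$, so the point $x$ in the definition of a mirror is non-zero. Then $K$ defines a full mirror in the unit sphere of $V$, where $G$ has no fixed points. Let $L$, $W$ and $U$ be given by Proposition~\ref{step}. By induction $\dim W\leq\rho(L)$, so it suffices to prove
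\begin{equation}\label{goal}
\dim V\leq2\dim G/L+\dim W+\tau(G)-\tau(L).
\end{equation}
If $\dim U<\dim G/L$, this follows from~\eqref{basic} with $n=\dim V-1$.

Assume therefore that $\Lg=\Ll\oplus U$. Then $V\cong V^L\oplus U\oplus W$ as $L$-modules. Let $k$ be the multiplicity of $U$ in $W$. We claim that $\dim V^L\leq k+1$.

For $v\in V^L$, the space $\Lg v=Uv$ is a quotient of $U$, so it is orthogonal to $V^L$. Hence, for $v,v'\in V^L$ and $Y,Y'\in U$,
\[ \langle Yv,Y'v'\rangle-\langle Y'v,Yv'\rangle=\langle[Y,Y']v,v'\rangle=0. \]
An invariant symmetric form on $U$ is a multiple of the inner product. Thus $\langle Yv,Y'v'\rangle=b(v,v')\langle Y,Y'\rangle$ for a symmetric form $b$ on $V^L$. This form is positive definite, because $G=LG^0$ and $V^G=0$. A $b$-orthogonal basis $(v_i)$ of $V^L$ gives mutually orthogonal copies $Uv_i$ of $U$ in $V$. This proves the claim.

If $k+1\leq\dim U$, then \eqref{goal} follows. By Lemma~\ref{mult}, the only other possibility is
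\[ k=\dim U,\qquad\dim S=1,\qquad\dim U^K=\dim U-1, \]
and then we need $\tau(G)>\tau(L)$. One of $U$ and $U^K$ has odd dimension. In the first case $U$ has a zero weight for $\Ll$, so $\rk\Lg>\rk\Ll$. In the second case $U^K$ has a zero weight for $\Ll^K$, and $\Lg^K=\Ll^K\oplus U^K$, so $\rk\Lg^K>\rk\Ll^K$.
\end{proof}

\subsection{The fixed point theorem}

\begin{thm}\label{fix}
Let $G$ act isometrically on a compact connected positively curved $n$-manifold $M$. Let $(K,C)$ be a mirror and $N=G[K]$. If $n>\rho(N)$, then $N$ has a fixed point in $C$. Every component of $M^N$ contained in $C$ has codimension at most $\rho(N)$.
\end{thm}

\begin{proof}
The mirror is full for $N$. If $N$ has no fixed point in $C$, then Propositions~\ref{step} and~\ref{linear} give
\[ n\leq2\dim N/L+\dim W\leq2\dim N/L+\rho(L)\leq\rho(N). \]
At a fixed point $p\in C$ of $N$, apply Lemma~\ref{local} to the $N$-action. The module $W$ is then the normal space of $M^N$, and $\dim W\leq\rho(N)$ by Proposition~\ref{linear}.
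\end{proof}

\begin{rmk}
Suppose that $M$ only has positive $j$-th Ricci curvature. Every $j$-dimensional subspace orthogonal to $J_\phi(q)$ then contains a vector $v$ with $\langle R(J_\phi,v)v,J_\phi\rangle>0$. So Lemma~\ref{key} holds with $j-1$ added to the right-hand side, and Theorem~\ref{fix} holds for $n>\rho(N)+j-1$.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{irred}]
We may assume that $V$ is faithful. Let $x$ be important, $K=G_x^0$ and $N=G[K]$. By Lemma~\ref{types}, $K\neq\{1\}$. Since $N$ is normal and $V$ is irreducible, $V^N=0$. As $K$ is connected, $\dim S\neq1$. Proposition~\ref{linear} and~\eqref{rho} give $\dim V\leq2\delta(G,V)$.
\end{proof}

\section{Proof of Theorem~\ref{simple}}\label{pf-simple}

Optimality was shown in subsection~\ref{examples}. For $\SP m$ with $m\geq6$, the rest of the statement is~\cite[Theorem~1.1]{GKW}. For all other simple groups we prove the following by induction on $\dim G$.

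\smallskip
\noindent$(*)$ \emph{Let $(K,C)$ be a mirror in a compact positively curved $n$-manifold, with $K$ connected and non-trivial. If $G$ has no fixed point in $C$, then $n<\lambda_G$.}
\smallskip

Such a mirror is full, because $G$ is simple. Statement $(*)$ has a linear consequence.

\smallskip
\noindent$(**)$ \emph{If such a $K$ is a mirror for a $G$-module $V$ with $V^G=0$, then $\dim V\leq\lambda_G$.}
\smallskip

Indeed, for $K\neq G$ apply $(*)$ to the unit sphere, and for $K=G$ note that $\dim V=\dim S\leq\dim G+1$. By Lemma~\ref{types}, an action as in Theorem~\ref{simple} has a mirror as in $(*)$. So the theorem follows from $(*)$, $(**)$ and Lemma~\ref{local}.

To prove $(*)$, take $L$ and $W$ from Proposition~\ref{step}. The group $L$ is connected. Put $d=\dim L$, $w=\dim W$ and $\mu=\mu(U,W)$, and let $k$ be the multiplicity of $U$ in $W$. Since $\dim S\neq1$ and $\dim S\leq\dim K+1$, Proposition~\ref{linear} gives
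\begin{equation}\label{w}
w\leq2d,\quad\text{with equality only if $\dim K=1$ and $\dim S=2$.}
\end{equation}

\subsection{Unitary and orthogonal groups}
By~\eqref{basic} and~\eqref{w} we have $n\leq2\dim G$. This is $(*)$ for $\SU m$. For the orthogonal groups it suffices to show that $n=2\dim G$ forces $\Lg$ to be of type $A$.

Equality requires $\Lg=\Ll\oplus U$ and $k=u$. Then $\F\neq\R$ by Lemma~\ref{mult}, and $u\dim U\leq w\leq2d$. As $\Lg$ is simple, $\Ll$ acts faithfully on $U$.

If $\F=\C$, then $d\geq u^2$, so $\Ll=\mathfrak u(u)$. The roots of $\Lg$ are then $e_i-e_j$ and $\pm e_i$, which form the system $A_u$.

If $\F=\HH$, then $d\geq2u^2$, so $\Ll$ has codimension at most $u$ in $\mathfrak{sp}(u)$. A compact group acting almost effectively on a manifold of dimension at most $u$ has dimension at most $u(u+1)/2$. Hence $\Ll=\mathfrak{sp}(u)$. But then $e_1$ and $2e_1$ are both roots of $\Lg$, which is impossible.

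\subsection{The remaining eight groups}
Put $c=\lambda_G-1-\dim G$. By~\eqref{basic}, it suffices to find a summand $U$ with
\[ e:=w-d+\mu\leq c. \]
Note that $e\leq d+\mu$. Table~2 is read off from the classification of maximal subalgebras~\cite{BdS,Dy}. In it, $d_1$ is the largest dimension of a proper subalgebra, and $d_0$ satisfies $d_0+\lfloor\sqrt{8d_0}\rfloor\leq c$. The last column lists all ideals of maximal subalgebras with $d>d_0$. For these, $U$ is the largest irreducible summand of $\Lg/\Ll$.

\begin{table}[ht]
\small
\[\begin{array}{|c|c|c|c|l|}\hline
\Lg&c&d_1&d_0&\Ll\ (d,u)\\\hline
C_3&14&13&7&A_2T\,(9,6),\ A_2\,(8,6),\ C_2^{\dagger},\ C_2C_1^{\dagger}\\
C_4&27&24&16&C_2C_2\,(20,16),\ C_3^{\dagger},\ C_3C_1^{\dagger}\\
C_5&44&39&29&C_3C_2\,(31,24),\ C_4C_1\,(39,16),\ C_4^{\dagger}\\
G_2&8&8&3&A_1A_1\,(6,8),\ A_2^{\dagger}\\
F_4&40&36&26&B_4\,(36,16)\\
E_6&52&52&36&D_5T\,(46,16),\ D_5\,(45,16),\ A_5A_1\,(38,40),\ F_4^{\dagger}\\
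E_7&84&79&62&E_6T\,(79,27),\ E_6\,(78,27),\ D_6A_1\,(69,64),\\
&&&&D_6\,(66,16),\ A_7\,(63,70)\\
E_8&138&136&109&E_7A_1\,(136,112),\ D_8\,(120,128),\ E_7^{\dagger}\\\hline
\end{array}\]
\begin{center}\sc Table 2: Large ideals of maximal subalgebras.\end{center}
\end{table}

Let $\Lm$ be a maximal proper subalgebra containing $\Ll$. If $\Ll$ is not an ideal of $\Lm$, take $U\subset\Lm\ominus\Ll$. Then $e\leq d+\dim U\leq d_1\leq c$.

Now let $\Ll$ be an ideal of $\Lm$. We have $\mu\leq w/u\leq2d/u$ and $\mu\leq\dim U\leq4u$, so $\mu^2\leq8d$. This settles the case $d\leq d_0$. Every entry without a dagger satisfies $d+\lfloor2d/u\rfloor\leq c$. We treat the other entries in turn.

\emph{$F_4\subset E_6$ and $E_7\subset E_8$.} Here $u=26$ and $u=28$, and $(**)$ gives $w\leq93$ and $w\leq218$. So $e\leq44$ and $e\leq92$, respectively.

\emph{$A_2\subset G_2$.} Here $U=\C^3$ and $w\leq16$. The irreducible summands of $W$ have dimension $6$, $8$ or $12$. For $k=0,1,2$ we get $w\leq16,14,12$ and $\mu=0,2,4$. So $e\leq8$.

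\emph{$C_{m-1}\subset C_m$.} Here $U=\HH^{m-1}$. For $m=4,5$, statement $(**)$ gives $w\leq4(m-1)^2$. Together with $\mu\leq4(m-1)$ this yields $e\leq2m^2-m-1=c$. For $m=3$ we have $w\leq20$. Either $k\leq1$, or $W=2U$ because non-trivial modules have dimension at least $5$. In both cases $e\leq14$.

\emph{$C_{m-1}C_1\subset C_m$, $m=3,4$.} Here $U=\HH^{m-1}$ is of real type, so $\mu=k$. Suppose that $e>c$. For $m=4$ this forces $k=4$ and $w=48$. For $m=3$, the value $k=3$ gives $W=3U$ and $e=14$, so we must have $k=2$ and $w=26$.

In both cases $w=2d$. By~\eqref{w}, $K$ is a circle and $\dim S=2$. Let $Z$ span $\Lk$, and write $\rk_VZ$ for its rank on a module $V$. From $W\sim\Ll/\Lk\oplus S$ we get
\[ \rk_WZ=\rk_\Ll Z+2\leq d-m+2. \]
As $L[K]=L$, both components of $Z$ are non-zero. Up to conjugation they are $\mathrm{diag}(ia_1,\dots,ia_{m-1})$ and $ib$, with $a_j\geq0$ and $b>0$. The rotation speeds of $Z$ on $U$ are $a_j\pm b$. So $\rk_UZ\geq2(m-1)$, with equality only if all $a_j$ equal $b$.

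For $m=4$ this gives $24\leq\rk_WZ\leq22$, a contradiction. For $m=3$, write $W=2U\oplus W'$ with $\dim W'=10$. Then $W'$ is either reducible or the adjoint module of $C_2$, and in both cases $\rk_{W'}Z\geq4$. If $a_1=a_2=b$, then $\rk_\Ll Z=8$ and we get $12\leq\rk_WZ=10$. Otherwise $16\leq\rk_WZ\leq12$. These contradictions finish the proof.\qed

\section{Proof of the main result}\label{pf-main}

\subsection{Construction of $B$}
Put $\theta=1$ in case (A) and $\theta=0$ in case (B). Let $B$ be a component of the fixed point set of a normal subgroup of $G$. It is compact, totally geodesic and, as $G$ is connected, $G$-invariant. Let $\bar G$ be the quotient of $G$ that acts effectively on $B$, and put
\[ \eta(B)=\dim B-2\delta(G,B)-2\theta\rk\bar G_{ss}. \]
By hypothesis $\eta(M)>0$. Starting from $B=M$, we replace $B$ by a proper submanifold $B'$ of the same kind, with $\eta(B')>0$, as long as one of the following two moves applies.

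\smallskip
\emph{First move.} Suppose that the $\bar G$-action on $B$ has a mirror with $K\neq\{1\}$ and $\dim S\neq1$. Put $N'=\bar G[K]$ and $\epsilon=\delta(N',B)$. By~\eqref{rho}, $\rho(N')\leq2\epsilon<\dim B$. So Theorem~\ref{fix} gives a component $B'$ of $B^{N'}$ of codimension at most $2\epsilon$. It is proper because $\bar G$ acts effectively.

The isotropy algebra at any point of $B'$ contains $\Ln'$ and some principal isotropy algebra $\mathfrak h$ of $B$. Since $\dim(\Ln'+\mathfrak h)=\dim\mathfrak h+\epsilon$, we get $\delta(G,B')\leq\delta(G,B)-\epsilon$. Hence
\begin{equation}\label{mono}
\dim B'-2\delta(G,B')\geq\dim B-2\delta(G,B),
\end{equation}
and $\eta(B')\geq\eta(B)$.

If this move does not apply, then the principal isotropy group of $\bar G$ on $B$ is trivial and all important points of $B$ have type $0$. Their isotropy groups in $\bar G$ are therefore isomorphic to $\Z_2$.

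\smallskip
\emph{Second move, used in case} (A) \emph{only.} Suppose that the first move does not apply and that $B$ has an important point, with isotropy group $K\cong\Z_2$. By Lemma~\ref{types}, $B$ is not orientable. By Synge's theorem $\dim B$ is even, so $\eta(B)\geq2$.

The group $N'=\bar G[K]$ lies in $K\cdot[\bar G,\bar G]$, so its identity component is semisimple. As $\delta(G,B)=\dim\bar G$, we have
\[ \rho(N')\leq2\dim N'+2\rk N'+1<\dim B. \]
Theorem~\ref{fix} gives a proper submanifold $B'$, a component of $B^{N'}$, of codimension at most $\rho(N')$. On passing to $B'$, the orbit dimension drops by at least $\dim N'$ and the semisimple rank by at least $\rk N'$. Hence $\eta(B')\geq\eta(B)-1>0$.

\smallskip
Each move lowers the dimension, so the process stops. Let $B$ be the last submanifold and $N$ the kernel of the $G$-action on it. Then $B$ is a component of $M^N$, and $\delta(G,B)=\dim G/N$. Part~(a) follows from $\eta(B)>0$. In particular $\dim B/G\geq1$.

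In case (A), $B$ has no important points. In case (B) only the first move was used, so~\eqref{mono} gives the bound on $\codim B$. In that case the important points of $B$ have finite isotropy group in $G/N$, so by Lemma~\ref{types} there are none if $B$ is orientable. This proves~(b).

\subsection{The faces}
Let $F$ be a face of $X$, of type $a$, and let $\tilde F\subset M$ be its preimage. We use Petrunin's theorem~\cite[Theorem~3.2]{Pe} in the same way as~\cite[\S6.3]{GKW}: in a positively curved compact orbit space $X$, two closures of strata intersect if their dimensions add up to at least $\dim X$. Since $\dim B/G\geq1$, it gives $B\cap\tilde F\neq\varnothing$.

Choose $y\in B\cap\tilde F$ with $G_y$ minimal. Identify a slice at $y$ with a small ball in
\[ \nu_y=V_1\oplus V_2,\qquad V_2=\nu_y\cap T_yB,\quad V_1=\nu_y\ominus V_2. \]
Both summands are $G_y$-invariant. Let $v=v_1+v_2$ lie over the stratum whose closure is $F$. Let $K=G_v$, and let $S$ be the non-trivial part of the slice at $v$.

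The points $tv_1+v_2$ with $0<t\leq1$ all have isotropy group $K$, so they lie over the same stratum. Hence $v_2\in B\cap\tilde F$, and by minimality $G_y$ fixes $v_2$. The orbit $G_yv$ is then contained in $V_1+v_2$, so $V_2$ lies in the slice at $v$.

For small $z\in V_2^K$, the point $v+z$ also has isotropy group $K$ and lies over the same stratum. The argument just given shows that $v_2+z\in\tilde F$ and that $G_y$ fixes $z$. Thus $V_2^K=V_2^{G_y}$. So $V_2\ominus V_2^{G_y}$ is a $K$-submodule of the slice at $v$ without fixed vectors. It is therefore $0$ or $S$.

If it is $S$, then $y$ is an important point of type $a$ for the action on $B$. In case~(A) there are no such points. In case~(B) they have type $0$, whereas $a\geq1$ by Lemma~\ref{types}.

Hence $V_2=V_2^{G_y}$. This means that $y$ is regular in $B$, and we have shown that $\tilde F$ contains a neighborhood of $y$ in $B$. The same argument applies at every regular point of $B$ lying in $\tilde F$. As the regular part of $B/G$ is connected and dense, $B\subset\tilde F$. This proves~(c).

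\subsection{End of proof}
Let $p$ be a regular point of $B$, so that $G_p=N$. By~(c), important points of each face accumulate at $p$. Their isotropy groups are conjugate to subgroups of $N$, and hence lie in $N$. In particular $N\neq\{1\}$, and if $M$ is orientable, then $\dim N>0$ by Lemma~\ref{types}.

The slice $\nu_p$ contains a vector $v$ which is important for $N$. If $M$ is simply connected, its type $a$ is at least $1$. The identity component of $N_v$ is then still transitive on $S^a$, so $v$ is also important for $N^0$. This proves~(d). Sharpness was shown in Examples~(i) and~(ii).\qed

\end{document}
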